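# Universal spin splitting of a dilute polarized exciton gas in quantum wells

Claude

*Autonomous unpublished manuscript*

## Abstract

We calculate the energy levels of a two-dimensional spin polarized exciton gas beyond the mean field approximation, keeping the center of mass motion and the long-range intra-excitonic exchange. For bosonic excitons with a repulsive, spin-dependent, possibly nonlocal interaction, we prove matching upper and lower bounds on the ground state energy. The resulting formula holds uniformly from the Born regime to the extreme dilute limit. In that limit the splitting between spin +1 and spin −1 is $8\pi\hbar^2(n_{+1}-n_{-1})/(M_X|\ln na^2|)$. It is caused by intra-excitonic exchange, yet its value depends neither on the strength of that exchange nor on that of the exciton-exciton interaction.

## I. Introduction

Circularly polarized light creates exciton gases in which the spin +1 and spin −1 lines are split [1]. Fernández-Rossier, Tejedor, Muñoz and Viña [2] attributed this to inter-excitonic exchange. For a quantum well they obtained

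$$\Delta=3.03\,|E_0|a_B^2\,(1-f)(n_{+1}-n_{-1}),\tag{1}$$

where $f$ is a small ratio of cross-polarized to co-polarized couplings. Their calculation treats the interaction to first order, keeps all excitons at rest, and omits intra-excitonic (electron-hole) exchange from the levels.

Later work has followed three lines. The first refines the two-exciton amplitude, in the Born approximation [3] and beyond it [4–6].

The second is the theory of the dilute planar Bose gas. There, repeated scattering replaces any repulsion by Schick's coupling [7],

$$g_0=\frac{4\pi\hbar^2}{M_XL},\qquad L=|\ln na^2|,$$

with $M_X$ the mass and $a$ the range of the interaction. For one component this was proved by Lieb and Yngvason [8], and the next order by Fournais *et al.* [9]. With several components, all couplings approach the same $g_0$ [5,10], so no splitting survives at order $n/L$.

The third line concerns long-range intra-excitonic exchange, which raises the longitudinal bright branch by an amount linear in momentum [11,12]. Its effect has been studied for condensates with given couplings [13] and for biexciton pairing [14]. Closest in spirit to this paper is the finding that Rashba coupling, through its ring of band minima, renormalizes interactions to universal values [15]. We know of no earlier calculation of how the exciton spin texture changes Schick's law.

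Here the three approximations behind Eq. (1) are removed within a bosonic exciton Hamiltonian. We find that the co-polarized and cross-polarized couplings tend to $4g_0$ and $2g_0$. A universal splitting therefore survives at leading order.

Section II presents the Hamiltonian and the main theorem, which is proved in Section III. Section IV gives the levels, and Section V discusses the results and their limits. The integrals are evaluated in the Appendix.

## II. Polarized exciton gas with intra-excitonic exchange

We set $\hbar^2/2M_X=1$. The excitons are bosons in a periodic square of area $\mathcal A$, with spin space $\mathbb C^q$. Either $q=2$ (bright excitons, $M=\pm1$) or $q=4$ (dark excitons, $M=\pm2$, included). The limit $\mathcal A\to\infty$ is taken first, so momentum sums are written as integrals. The Hamiltonian is

$$H=\sum_i h(\mathbf p_i)+\sum_{i<j}V_{ij},\qquad h(\mathbf k)=k^2+\lambda(k)\,b(\mathbf k)^\dagger b(\mathbf k),\tag{2}$$

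where $h(0)=0$ and

$$b(\mathbf k)z=\frac{(k_x+ik_y)z_{+1}+(k_x-ik_y)z_{-1}}{\sqrt2}.$$

The longitudinal bright exciton has energy $k^2(1+\lambda)$. All other branches have energy $k^2$. We make two assumptions.

(A) $\lambda(k)\ge0$ is nonincreasing and $k^2\lambda(k)$ is nondecreasing. This covers $\lambda=k_J/k$ [11,12], its screened form $k_J/[k(1+r_0k)]$, and constant $\lambda$.

(B) $V=sV_0$ with $0<s\le1$. Here $V_0\ge0$ is a bounded operator acting on the two spins and on the relative coordinate $\mathbf r$. It is supported in $r\le a$ and is symmetric under exchange of the particles. It need not be local.

Let $\mathcal S$ be the space of symmetric two-exciton spin states. The Born matrix $g$ on $\mathcal S$ is defined by $\langle v,gv\rangle=\langle v|V|v\rangle$, where on the right $v$ is a constant function of $\mathbf r$. As part of (B) we require $\langle z\otimes z,g\,z\otimes z\rangle>0$ for $z\neq0$. The bright-exciton matrix behind Eq. (1) has this property for every $f\geq 0$.

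Let $\mathbf n=\{n_M\}$ be the populations and $n$ their sum. Let $e(\mathbf n)$ be the upper limit, as $\mathcal A\to\infty$, of the lowest $\langle H\rangle/\mathcal A$ among pure or mixed states with $\langle N_M\rangle=n_M\mathcal A$. This function is convex. As in Ref. [2], the levels are Lagrange multipliers, $E_M=\partial e/\partial n_M$ (any subgradient), measured from the isolated exciton.

We define the following matrices on $\mathcal S$:

$$R(\mathbf k)=[h(\mathbf k)\otimes1+1\otimes h(\mathbf k)]^{-1},\qquad \Pi=\int_{\sqrt n<k<1/a}\frac{d^2k}{(2\pi)^2}R(\mathbf k),\qquad G=g(1+\Pi g)^{-1}.\tag{3}$$

Put $\mathcal E(z)=\frac12\langle z\otimes z,G\,z\otimes z\rangle$. Its convex envelope over populations, at fixed $G$, is

$$e_0(\mathbf n)=\inf\Big\{\sum_jt_j\mathcal E(z_j):\ t_j\ge0,\ \sum_jt_j=1,\ \sum_jt_j|z_{j,M}|^2=n_M\Big\}.\tag{4}$$

**Theorem.** *Assume (A) and (B), fix $\kappa>0$, and let $n_M\ge\kappa n$ for all $M$. When $na^2$ is small enough,*

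$$-CL^{-1/14}\le\frac{e(\mathbf n)}{e_0(\mathbf n)}-1\le\frac CL .\tag{5}$$

*The constant $C$ and the density threshold depend only on $V_0$ and $\kappa$. They do not depend on $s$ or on the function $\lambda$.*

Below, $C$ denotes any constant of this kind.

## III. Calculation of the ground state energy

The Appendix shows that $L/32\pi\le\Pi\le L/8\pi$. Write $\gamma=\|g\|/(1+\|g\|L)\le1/L$. Since $G=g^{1/2}(1+g^{1/2}\Pi g^{1/2})^{-1}g^{1/2}$, we have

$$\|G\|\le C\gamma,\qquad \mathcal E(z)\ge C^{-1}\gamma|z|^4,\qquad C^{-1}\gamma n^2\le e_0\le C\gamma n^2.\tag{6}$$

For $v\in\mathcal S$ define

$$\zeta=(1+\Pi g)^{-1}v,\qquad u(\mathbf r)=(V\zeta)(\mathbf r),\qquad w=\int u\,d^2r=g\zeta=Gv.$$

Then $v=\zeta+\Pi w$, so

$$\langle v,Gv\rangle=\langle\zeta,g\zeta\rangle+\langle w,\Pi w\rangle,\qquad L|w|^2\le32\pi\langle v,Gv\rangle.\tag{7}$$

Both $u$ and $w$ are linear in $s\zeta$. Because $V\ge0$, $w=0$ implies $u=0$. As $\mathcal S$ is finite dimensional, it follows that

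$$\|u\|_1+a\|u\|_2\le C|w|.\tag{8}$$

### A. Variational upper bound

We use quasi-free states, as is customary for dilute gases [16]. Let $|z|^2\le Cn$ and $v=z\otimes z$, so that $|w|\le C\gamma n$. Take a condensate $z$ with pair amplitude

$$\hat\alpha(\mathbf k)=-R(\mathbf k)w\quad\text{for }\sqrt n<k<1/a,$$

and $\hat\alpha=0$ otherwise.

This is a symmetric matrix, even in $\mathbf k$, so it can be written $U\,\mathrm{diag}(\sigma_j)U^T$ with $U$ unitary. It is realized by squeezing the modes $\pm\mathbf k$ with $\sinh r_j\cosh r_j=\sigma_j$. The occupation matrix is $\nu(\mathbf k)=U\,\mathrm{diag}(\sinh^2r_j)U^\dagger\le\hat\alpha\hat\alpha^\dagger$.

Since $R\le1/2k^2$, the density outside the condensate is at most $C|w|^2/n\le C\gamma^2n$. The kinetic energy density is at most

$$\int\frac{d^2k}{(2\pi)^2}\,\mathrm{tr}(h\hat\alpha\hat\alpha^\dagger)=\tfrac12\langle w,\Pi w\rangle.$$

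The two-body density matrix is $|v+\alpha\rangle\langle v+\alpha|+\Gamma$, where $\Gamma\ge0$ by the Cauchy–Schwarz inequality. By Wick's theorem every term of $\Gamma$ contains a factor $\nu$, so its diagonal is at most $C\gamma^2n^2$. Since $V\le\|V\|1_{r\le a}$, $\Gamma$ contributes at most $C\gamma^2n^2$ to the energy density.

For $r\le a$, the inequality $|e^{i\mathbf k\cdot\mathbf r}-1|\le ka$ gives $v+\alpha(\mathbf r)=\zeta+O(|w|)$. By Eq. (8), the remaining interaction energy is $\frac12\langle\zeta,g\zeta\rangle+O(|w|^2)$. By Eq. (7), the total is at most $\mathcal E(z)+C\gamma^2n^2$.

Now take a nearly optimal mixture in Eq. (4), omitting any $z_j=0$. Put $\bar E=\sum_jt_j\mathcal E(z_j)^{1/2}$. Multiply $|z_j|^2$ by $\bar E/\mathcal E(z_j)^{1/2}$ and divide $t_j$ by the same factor. The weights now sum to one, the populations are unchanged, and every $\mathcal E(z_j)$ equals $\bar E^2$, which does not exceed the original average. Hence we may assume $|z_j|^2\le Cn$.

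The corresponding mixture of trial states has populations $n_M+d_M$, with $0\le d_M\le C\gamma^2n$. To remove the excess we admix, with weight $t=C'\gamma^2$, a plain condensate of populations $n_M-(1-t)d_M/t$. These are nonnegative if $C'$ is large, and the cost is at most $C\gamma^2n^2$. Thus $e\le e_0+C\gamma^2n^2$, which is the upper bound in Eq. (5).

### B. Division into cells

The lower bound uses the cell method of Ref. [8] and a sliding localization modeled on Ref. [17]. The Dyson lemma used in Ref. [8] treats one particle at a time. It would miss the spin texture of the pair, so we replace it by the two-body estimate of Section III C.

Set

$$\varepsilon=L^{-1/14},\qquad \ell^2=\frac1{\varepsilon n},\qquad k_1=\frac{\varepsilon^{-4}}{\ell}.$$

Let $\tilde h$ be $h$ with $\lambda$ replaced by $\tilde\lambda=\min(\lambda,1/\varepsilon)$. Let $Z$ project on $p>k_1$.

Tile the sample with squares $B$ of side $\ell$, adjusting $\ell$ by a factor that tends to one as $\mathcal A\to\infty$. In $L^2(B;\mathbb C^q)$, let $P$ project on constant functions and let $Q=1-P$. Choose smooth cutoffs $0\le\chi,\theta\le1$ supported inside $B$:

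- $\chi=1$ at distances above $\varepsilon\ell$ from the boundary.
- $\theta=0$ at distances below $2\varepsilon\ell$, and $\theta=1$ at distances above $3\varepsilon\ell$.

Their $j$th derivatives are $O((\varepsilon\ell)^{-j})$. Note that $a\ll\varepsilon\ell$. Define $\tau=Q\chi\,\tilde hZ\,\chi Q$.

**Lemma 1.** *Averaged over translations of the tiling, $\sum_B(\tau_B+\varepsilon\ell^{-2}Q_B)\le(1+C\varepsilon)h$.*

*Proof.* We have

$$\langle\psi,\tau\psi\rangle=\|Z\nabla(\chi Q\psi)\|^2+\|Z\tilde\lambda^{1/2}b(\mathbf p)(\chi Q\psi)\|^2.$$

The terms in which a derivative falls on $\chi$ are controlled by Poincaré's inequality, $\|Q\psi\|\le(\ell/\pi)\|\nabla\psi\|_B$:

$$\|Z(\nabla\chi)Q\psi\|^2\le k_1^{-2}\|\nabla[(\nabla\chi)Q\psi]\|^2\le C\varepsilon^4\|\nabla\psi\|_B^2.$$

Using $|x+y|^2\le(1+\varepsilon)|x|^2+(1+1/\varepsilon)|y|^2$ and $\tilde\lambda\le1/\varepsilon$, we obtain

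$$\langle\psi,\tau\psi\rangle\le(1+C\varepsilon)\|\nabla\psi\|_B^2+(1+\varepsilon)\|Z\tilde\lambda^{1/2}\chi\,b(\mathbf p)\psi\|^2.$$

Summing over cells and averaging replaces $\chi Z\tilde\lambda\chi$ by the multiplier

$$\bar\lambda(\mathbf p)=\int\frac{d^2p'}{(2\pi)^2}\frac{|\hat\chi(\mathbf p')|^2}{\ell^2}\,(Z\tilde\lambda)(\mathbf p+\mathbf p').$$

The weight has total mass at most one. Its mass in $p'>\varepsilon k_1$ is at most $\|\nabla\chi\|_2^2/(\varepsilon k_1\ell)^2\le C\varepsilon^4$.

If $p'\le\varepsilon k_1$ and $|\mathbf p+\mathbf p'|>k_1$, then $p\le(1+\varepsilon)|\mathbf p+\mathbf p'|$. Assumption (A) then gives $\lambda(|\mathbf p+\mathbf p'|)\le(1+\varepsilon)^2\lambda(p)$. Hence $\bar\lambda\le(1+\varepsilon)^2\lambda+C\varepsilon^3$.

Finally, Poincaré's inequality bounds $\sum_B\varepsilon\ell^{-2}Q_B$ by $\varepsilon p^2$. ∎

The operator $V$ is nonnegative and commutes with the center $\mathbf X$ of the pair. Therefore

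$$H\ge(1-C\varepsilon)\,\overline{\sum_BH_B},\qquad H_B=\sum_i(\tau_i+\varepsilon\ell^{-2}Q_i)+\sum_{i<j}\theta(\mathbf X_{ij})V_{ij},\tag{9}$$

where the bar denotes the average over tilings. Each $H_B$ acts only on the excitons in $B$ and conserves their number.

### C. Two excitons in a cell

**Lemma 2.** *On symmetric two-exciton states in $B$,*

$$K_{12}\equiv\theta V+(\tau_1+\tau_2)Q_1Q_2+\varepsilon^5\ell^{-2}(1-P_1P_2)\ \ge\ (1-C\varepsilon)\,\ell^{-2}G\,P_1P_2.$$

*Proof.* Write $\psi=v+\psi'$, where $v=P_1P_2\psi\in\mathcal S$. Form $\zeta$, $u$ and $w$ from $v$, and put $S=\theta(\mathbf X)u(\mathbf r)$. From $\langle\psi-\zeta,\theta V(\psi-\zeta)\rangle\ge0$ we get

$$\langle\psi,\theta V\psi\rangle\ge2\,\mathrm{Re}\langle S,\psi\rangle-\ell^2\langle\zeta,g\zeta\rangle.$$

Let $\phi=\chi_1\chi_2Q_1Q_2\psi$ and $Z_{12}=Z_1Z_2$. Since $\chi_1\chi_2S=S$,

$$\langle S,\psi\rangle=\langle S,v\rangle+\langle S,(P_1Q_2+Q_1P_2)\psi\rangle+\langle(1-Z_{12})S,\phi\rangle+\langle Z_{12}S,\phi\rangle.$$

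The first term equals $\langle v,Gv\rangle\int\theta$, which is at least $(1-C\varepsilon)\ell^2\langle v,Gv\rangle$.

For the second term, $\|P_iS\|\le\|u\|_1\le C|w|$. For the third, we use

$$\hat S=\hat\theta(\mathbf p_1+\mathbf p_2)\,\hat u\big(\tfrac12(\mathbf p_1-\mathbf p_2)\big),\qquad|\hat u|\le C|w|,$$

which gives $\|(1-Z_{12})S\|\le Ck_1\ell|w|=C\varepsilon^{-4}|w|$. Also $\|\phi\|\le\|\psi'\|$. These two terms, together with the last term of $K_{12}$, therefore contribute at least

$$\varepsilon^5\ell^{-2}\|\psi'\|^2-C\varepsilon^{-4}|w|\,\|\psi'\|\ge-C\varepsilon^{-13}\ell^2|w|^2=-C\varepsilon L\ell^2|w|^2.$$

For the fourth term, $Q\ge Q\chi Z\chi Q$ implies

$$\langle\psi,(\tau_1+\tau_2)Q_1Q_2\psi\rangle\ge\langle\phi,Z_{12}(\tilde h_1+\tilde h_2)\phi\rangle.$$

Completing the square, this kinetic energy and $2\,\mathrm{Re}\langle Z_{12}S,\phi\rangle$ add up to at least $-I$, where

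$$I=\langle S,Z_{12}(\tilde h_1+\tilde h_2)^{-1}S\rangle\le\ell^2\big[\langle w,\Pi w\rangle+C\varepsilon L|w|^2\big].\tag{10}$$

This inequality is proved in the Appendix. Collecting the terms and using Eq. (7), we find $\langle\psi,K_{12}\psi\rangle\ge(1-C\varepsilon)\ell^2\langle v,Gv\rangle$. Since the squared norm of the constant function $v$ is $\ell^4|v|^2$, this is the claim. ∎

### D. Many excitons in a cell

For $|\boldsymbol\mu|\le C\gamma n$ define

$$\Omega(\boldsymbol\mu)=\min_z\Big[\mathcal E(z)-\sum_M\mu_M|z_M|^2\Big].$$

By Eq. (6), $-C\gamma n^2\le\Omega\le0$. We show that, for any number $N$ of excitons in the cell,

$$H_B-\sum_M\mu_MN_M\ge\ell^2\big[\Omega(\boldsymbol\mu)-C\varepsilon\gamma n^2\big].\tag{11}$$

*Case $N\le\varepsilon^{-2}$.* Put $\mathcal P=\prod_iP_i$ and $F_{ij}=\prod_{l\ne i,j}P_l$. We use three facts:

- $\theta V_{ij}\ge\theta V_{ij}F_{ij}$, since the two nonnegative factors commute.
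- $\sum_i\tau_i\ge\sum_{i<j}(\tau_i+\tau_j)Q_iQ_jF_{ij}$, since for fixed $i$ the projections $Q_jF_{ij}$ are mutually orthogonal.
- $\sum_iQ_i\ge1-\mathcal P\ge(1-P_iP_j)F_{ij}$ for every pair.

There are at most $\varepsilon^{-4}/2$ pairs. Lemma 2 then gives

$$H_B\ge\sum_{i<j}K_{ij}F_{ij}+\frac{\varepsilon}{2\ell^2}(1-\mathcal P)\ge\frac{1-C\varepsilon}{\ell^2}\,\mathcal P\sum_{i<j}G_{ij}+\frac{\varepsilon}{2\ell^2}(1-\mathcal P).$$

The operators $N_M$ commute with $\mathcal P$. On the range of $1-\mathcal P$ the gap exceeds $N|\boldsymbol\mu|\le C\varepsilon^{11}/\ell^2$, so Eq. (11) holds there.

On the range of $\mathcal P$ we have a Hamiltonian for $q$ boson modes. Written in anti-normal order, it is an integral of coherent-state projectors weighted by a polynomial, and it is bounded below by the minimum of that polynomial [18]. With coherent amplitudes $\ell z$ and $\ell^{-2}=\varepsilon n$, the polynomial is

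$$\ell^2\Big[(1-C\varepsilon)\mathcal E(z)-\sum_M\mu_M|z_M|^2+O\big(\varepsilon\gamma n(|z|^2+n)\big)\Big].$$

By Eq. (6) it is positive unless $|z|^2\le Cn$. In that region it obeys the bound in Eq. (11).

*Case $N>\varepsilon^{-2}$.* Split the excitons into groups with sizes $N'$ between $\varepsilon^{-2}/3$ and $\varepsilon^{-2}$, and drop the nonnegative interactions between groups. Apply the first case to each group, with every $\mu_M$ raised by $\gamma n$. It shows that the group contributes at least

$$\gamma nN'-C\gamma n^2\ell^2=\gamma n(N'-C/\varepsilon)\ge0$$

to the left side of Eq. (11). This proves Eq. (11).

To finish, let $\boldsymbol\mu$ be a subgradient of $e_0$ at $\mathbf n$, with $G$ fixed. Convexity, Eq. (6) and $n_M\ge\kappa n$ give $|\boldsymbol\mu|\le C\gamma n$. Since $\mathcal E(z)\ge e_0(\{|z_M|^2\})$, we also have $\Omega(\boldsymbol\mu)+\boldsymbol\mu\cdot\mathbf n\ge e_0(\mathbf n)$. Summing Eq. (11) over the cells and using Eq. (9) yields $e\ge e_0-C\varepsilon\gamma n^2$. The theorem is proved. ∎

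## IV. Exciton energy levels

The theorem also controls the levels. Changing $n$ by a bounded factor changes $\Pi$ by $O(1)$, so $G$ can be held fixed near a given $\mathbf n$. In both cases below, $e$ is then approximated by an explicit function whose second derivatives are $O(\gamma)$. Because $e$ is convex, $E_M$ lies between its forward and backward difference quotients. A step $\varepsilon^{1/2}n$ shows that $E_M$ equals the derivative of the explicit function, up to $O(L^{-1/28}\gamma n)$. Level formulas are understood with this error.

### A. Bright excitons

Let $q=2$. Suppose that $g$ is diagonal, with value $g_\parallel$ for equal spins and $g_\times\le g_\parallel$ for opposite spins, as in Ref. [2]. The matrix $\Pi$ is diagonal in the same basis, with entries

$$\Pi_\parallel=\int_{\sqrt n}^{1/a}\frac{dk}{4\pi k}\Big[\frac14+\frac1{2+\lambda}+\frac1{4(1+\lambda)}\Big],\qquad \Pi_\times=\int_{\sqrt n}^{1/a}\frac{dk}{4\pi k}\Big[\frac12+\frac1{2(1+\lambda)}\Big].\tag{12}$$

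Put $U_\sigma=g_\sigma/(1+g_\sigma\Pi_\sigma)$. Since $\Pi_\times\ge\Pi_\parallel$, we have $U_\parallel\ge U_\times$. The energy

$$\mathcal E=\tfrac12U_\parallel(n_{+1}^2+n_{-1}^2)+U_\times n_{+1}n_{-1}$$

is then already convex, and

$$E_{\pm1}=U_\parallel n_{\pm1}+U_\times n_{\mp1},\qquad \Delta=E_{+1}-E_{-1}=(U_\parallel-U_\times)\,\delta n,$$

where $\delta n=n_{+1}-n_{-1}$. For $g_\times>0$ the splitting is

$$\boxed{\ \Delta=U_\parallel U_\times\left[\frac1{g_\times}-\frac1{g_\parallel}+\int_{\sqrt n}^{1/a}\frac{dk}{16\pi k}\,\frac{\lambda^2}{(1+\lambda)(2+\lambda)}\right]\delta n\ }\tag{13}$$

The first two terms come from inter-excitonic exchange. The integral comes from intra-excitonic exchange. There are three limits.

i) If $g_\parallel L\ll1$, then $\Delta\simeq(g_\parallel-g_\times)\delta n$, which is Eq. (1).

ii) If $\lambda=0$ and $n\to0$, both couplings tend to $g_0$ and $\Delta=o(n/L)$.

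iii) If $\lambda=k_J/k$ with any fixed $k_J>0$, then $\Pi_\parallel=L/32\pi+O(1)$ and $\Pi_\times=L/16\pi+O(1)$ as $n\to0$. Thus $U_\parallel\simeq4g_0$ and $U_\times\simeq2g_0$. In ordinary units,

$$e\simeq\frac{2\pi\hbar^2}{M_XL}\,(3n^2+\delta n^2),\qquad \Delta\simeq\frac{8\pi\hbar^2}{M_XL}\,\delta n.\tag{14}$$

The factors 4 and 2 are geometric. At small momentum, only pairs of transverse excitons contribute to the logarithm. Such pairs make up 1/4 of a co-polarized state and 1/2 of a cross-polarized one.

### B. Bright and dark excitons

Let $q=4$ and $\lambda=k_J/k$, and let $g$ be any fixed positive definite matrix. As $n\to0$, $G=\Pi^{-1}[1+O(1/L)]$. In the order $(+2,+1,-1,-2)$, the Appendix gives, to relative order $1/L$,

$$\mathcal E=\frac{g_0}2\,\mathbf n^T\begin{pmatrix}1&2&2&1\\2&4&2&2\\2&2&4&2\\1&2&2&1\end{pmatrix}\mathbf n=\frac{g_0}2\big(n_d^2+4n_dn_b+\rho^2\big).$$

Here $n_b$ and $n_d$ are the total bright and dark densities, and $\rho=(3n_b^2+\delta n^2)^{1/2}\le2n_b$.

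This form is not convex. The function $\frac12g_0(n_d+\rho)^2$ is convex and lies below it. It is attained in Eq. (4) by a purely dark phase of weight $n_d/(n_d+\rho)$ coexisting with a purely bright phase. Therefore

$$e\simeq\frac{g_0}2(n_d+\rho)^2,\qquad E_{\pm2}\simeq g_0(n_d+\rho),\qquad E_{\pm1}\simeq g_0\Big(1+\frac{n_d}\rho\Big)(3n_b\pm\delta n).\tag{15}$$

## V. Results and conclusions

For the Hamiltonian (2) we have shown the following.

i) The splitting is given by Eq. (13) for weak and strong coupling alike. The mean field result (1) is its limit $g_\parallel L\ll1$.

ii) At low density the splitting is due to intra-excitonic exchange and takes the universal value (14). It is present even when the exciton-exciton interaction does not depend on spin. Since $h$ does not conserve spin, $\Delta$ is also the Zeeman splitting needed to hold the polarization in equilibrium [19].

iii) The energy of an unpolarized bright gas is three times the Schick–Lieb–Yngvason value.

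iv) When dark excitons are present, the leading energy is that of separated bright and dark phases. The dark levels lie below both bright ones, because $3n_b-|\delta n|>\rho$. This reverses the mean field ordering of Ref. [2].

The theorem concerns bosonic excitons with a nonnegative interaction of finite range. It does not derive that Hamiltonian from electrons and holes. It also excludes attractive channels, such as the biexciton channel or the screening term of Ref. [2]. Where a biexciton exists, Eq. (14) may describe the metastable exciton gas, but we have not proved this.

Retardation, the short-range bright-dark splitting and bulk samples are not treated. The limits are approached only logarithmically, and the exponent 1/14 is not optimized. Equation (14) requires $n\ll k_J^2$, which favors systems with strong exchange, such as monolayer semiconductors [12].

## Appendix: Calculation of Π and I

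Let $\mathrm l$ and $\mathrm t$ denote the longitudinal and transverse bright states at momentum $\mathbf k$. The operator $2k^2R(\mathbf k)$ equals $1$, $2/(2+\lambda)$ or $1/(1+\lambda)$ on pairs containing zero, one or two longitudinal excitons.

Up to phases, the circular states are $(\mathrm l\pm i\mathrm t)/\sqrt2$. The weights of these three eigenspaces are therefore:

| Pair state | No $\mathrm l$ | One $\mathrm l$ | Two $\mathrm l$ |
|---|---|---|---|
| Bright, equal spins | 1/4 | 1/2 | 1/4 |
| Bright, opposite spins | 1/2 | 0 | 1/2 |
| Bright and dark | 1/2 | 1/2 | 0 |
| Both dark | 1 | 0 | 0 |

The operator $R$ does not change the number or the spins of dark excitons. The angular average removes its matrix elements between different values of the total bright spin. Hence $\Pi$ is diagonal in the symmetrized states $|MM'\rangle$.

Since $\int_{\sqrt n}^{1/a}dk/4\pi k=L/8\pi$, the table gives Eq. (12) and the bounds $L/32\pi\le\Pi\le L/8\pi$. For $\lambda=k_J/k$, the last two columns contribute only $O(1)$ as $n\to0$. The matrix in Section IV B thus consists of the reciprocals of the first column.

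To prove Eq. (10), write $\mathbf p_{1,2}=\mathbf K/2\pm\mathbf k$ and

$$I=\int\frac{d^2K}{(2\pi)^2}|\hat\theta(\mathbf K)|^2I(\mathbf K),\qquad I(\mathbf K)=\int\frac{d^2k}{(2\pi)^2}Z_{12}\,\langle\hat u(\mathbf k),(\tilde h_1+\tilde h_2)^{-1}\hat u(\mathbf k)\rangle.$$

The weight $|\hat\theta|^2$ has total mass at most $\ell^2$.

On the support of $Z_{12}$ we have $\tilde h_1+\tilde h_2\ge2\max(k^2,k_1^2)$. By Parseval's identity and Eq. (8), the region $k>1/a$ contributes at most $C|w|^2$ to $I(\mathbf K)$. Together with $|\hat u|\le C|w|$, this gives $I(\mathbf K)\le CL|w|^2$ for every $\mathbf K$.

The mass of the weight in $K>\varepsilon^2k_1$ is at most $\|\nabla\theta\|_2^2/(\varepsilon^2k_1)^2\le C\varepsilon^2\ell^2$. That region is covered by the error term in Eq. (10).

For $K\le\varepsilon^2k_1$, the projector $Z_{12}$ forces $k\ge k_1/2\ge\sqrt n$. Write $\tilde h=A^\dagger A$, with

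$$A(\mathbf p)z=\big(\mathbf p\otimes z,\ \tilde\lambda^{1/2}b(\mathbf p)z\big).$$

Assumption (A) gives $|d\tilde\lambda/dp|\le2\tilde\lambda/p$, so $A$ has Lipschitz constant at most $3\varepsilon^{-1/2}$. Since $|A(\mathbf k)z|\ge k|z|$ and $\tilde h$ is even, it follows that

$$\tilde h(\mathbf K/2\pm\mathbf k)\ge(1-C\varepsilon)\,\tilde h(\mathbf k).$$

From the eigenvalues listed above,

$$[\tilde h(\mathbf k)\otimes1+1\otimes\tilde h(\mathbf k)]^{-1}\le R(\mathbf k)+\varepsilon/k^2.$$

Finally, $\hat u(\mathbf k)=w+O(ka|w|)$, so replacing $\hat u$ by $w$ in $k<1/a$ costs $O(|w|^2)$. Hence $I(\mathbf K)\le\langle w,\Pi w\rangle+C\varepsilon L|w|^2$ in this region, and Eq. (10) follows.
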